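\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{step}{Step}[thm]
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title[The Demailly--Peternell--Schneider conjecture]{The Demailly--Peternell--Schneider conjecture has a short proof in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

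\begin{abstract}
We give a short proof of the theorem of Ejiri and Patakfalvi on the Albanese morphism $a:X\to A$ of a projective strongly $F$-regular pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef and of Cartier index prime to $p$. We show that $a$ is surjective and flat, and that $a_*\sO_X=\sO_A$.

The Frobenius morphism enters through a single very ampleness lemma. The remainder of the proof is an intersection computation on the powers of $X$, followed by a count of the components of an automorphism group. No foliations, weak positivity theorems or numerically flat vector bundles are needed.
\end{abstract}

\maketitle

\section{Introduction}

\emph{All varieties in this article are defined over an algebraically closed field $k$ of characteristic $p>0$, unless stated otherwise.}

A variety with nef anticanonical divisor is expected to look the same over every point of its Albanese variety. There are several degrees to which one can confirm this for the Albanese morphism $a:X\to A$:
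\begin{itemize}
\item no fiber of $a$ is empty;
\item the dimension of the fibers does not jump, and $a_*\sO_X=\sO_A$;
\item any fiber can be moved to any other by an automorphism of $X$.
\end{itemize}
Over the complex numbers, surjectivity for projective manifolds is due to Q.~Zhang \cite{Zha96}, and local triviality to Cao \cite{Cao19}. In characteristic $p$ the fibers of $a$ can all be non-reduced, even for smooth $X$, and the usual positivity theorems for relative canonical divisors do not apply. The first results therefore required either good fibers or a Frobenius splitting \cite{Eji19a,PZ19}. Our argument avoids this problem by working only with the powers of $X$ over $k$ and with \'etale covers, all of which remain strongly $F$-regular.

\subsection{The smooth case.}
The following statement is the characteristic $p$ form of a conjecture of Demailly, Peternell and Schneider \cite{DPS93}. Ejiri and Patakfalvi proved it in \cite{EP23}.

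\begin{thm}[\scshape Smooth case of Theorem \ref{thm:main}]\label{thm:smooth}
A smooth projective variety with nef anticanonical divisor maps onto its Albanese variety.
\end{thm}

\subsection{Singular pairs and the structure of the Albanese morphism.}
Our aim is a simple proof of the following general statement.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a projective strongly $F$-regular pair. Assume that $-i(K_X+\Delta)$ is Cartier and nef for some integer $i>0$ prime to $p$. Let $a:X\to A$ be the Albanese morphism, with Stein factorization $X\xrightarrow{f}Y\xrightarrow{\gamma}A$.
\begin{enumerate}
\item\label{itm:surj} {\scshape Surjectivity.} We have $a(X)=A$.
\item\label{itm:flat} {\scshape Flatness.} The morphism $a$ is flat. In particular, the image of a prime divisor under $a$ or $f$ has codimension at most one.
\item\label{itm:fib} {\scshape Fibration.} The morphism $\gamma$ is an isomorphism.
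\end{enumerate}
\end{thm}

This contains all four points of the main theorem of Ejiri and Patakfalvi \cite[Theorem 1.3]{EP23}, under the same hypotheses. Those points are \eqref{itm:surj}, the second sentence of \eqref{itm:flat}, and two weaker forms of \eqref{itm:fib}: that $\gamma$ is purely inseparable, and that it is an isomorphism when $f$ is separable.

The stronger forms of \eqref{itm:flat} and \eqref{itm:fib} stated here were obtained recently by Fan and L.~Zhang \cite[Theorem 1.2 and Corollary 1.3]{FZ26}. Thus the contribution of this article is the proof.

\subsection{The earlier proofs.}
The proof in \cite{EP23} shows that the anticanonical sheaf of the normalization of $a(X)$ is weakly positive. This takes normalized Frobenius base changes, a canonical bundle formula for foliations, and a limiting process fed by the generic generation theorems of \cite{Eji19b}. A characterization of abelian varieties among normal varieties, based on \cite{HPZ19}, then gives surjectivity. Exceptional divisors are excluded by applying the weak positivity theorem to a flattening of $a$.

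The structure theorems of \cite{FZ26} start from a morphism that is already known to be surjective. They apply Ejiri's numerical flatness theorem \cite[Theorem 4.2]{Eji23} to the projection $X\times\widehat A\to\widehat A$, and then use the classification of numerically flat bundles on abelian varieties. They also give local triviality after an isogeny and an abundance statement, which we do not treat.

We use none of these results. Our outside inputs are the general facts collected in Section \ref{sec:notation}.

\subsection{Outline of the argument.}
Let $g=\dim A$ and let $H$ be very ample on $A$. For $m$ prime to $p$, let $\pi_m:X_m\to X$ be the \'etale cover induced by multiplication by $m$ on $A$.

\begin{enumerate}
\item \emph{An effective $a$-ample divisor is nef} (Section \ref{sec:positivity}). This comes from a very ampleness statement on $X_m$ that is uniform in $m$.

\item \emph{The morphism $a$ is surjective, and some nef $a$-ample divisor $L$ has numerical dimension $\dim X-g$} (Section \ref{sec:difference}). We apply the first point to the power $X^r$. The morphism
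\[
(x_1,\dots,x_r)\longmapsto\big(a(x_2)-a(x_1),\dots,a(x_r)-a(x_1)\big)
\]
contracts the diagonal, and this forces certain intersection numbers to vanish. One of them gives surjectivity, and another gives $L$.

\item \emph{Translations of $A$ lift to $X$} (Section \ref{sec:technical}). The divisor $L$ lets us embed all the $X_m$ in projective space with the same degree. The deck transformations of $\pi_m$ then lie in a bounded number of components of $\Aut(X_m)$. For a large prime $m$ they must lie in the identity component, which therefore acts transitively on $A$.
\end{enumerate}
Flatness and the fibration property follow formally from the third point.

The method of Section \ref{sec:positivity} is not new, although we give full proofs. Combining the Frobenius trace with \'etale isogenies is due to Ejiri \cite{Eji19b}. It builds on techniques of Keeler \cite{Kee08} and Patakfalvi \cite{Pat14}, and on the threshold argument of Popa and Schnell \cite{PS14}. Close relatives of our statements are \cite[Section 7]{EP23} and \cite[Proposition 3.3]{FZ26}. Siu's criterion is used in a similar way in \cite[Section 5]{PZ19}, and normalizing a polarization by a divisor from the base is a device of \cite{Cao19,PZ19}.

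The difference morphism is the Faltings--Zhang morphism of Diophantine geometry \cite{Fal91,Zha98}. Playing its generic finiteness against the contracted diagonal is the idea behind the proof of the Bogomolov conjecture by Ullmo and S.-W.~Zhang \cite{Ull98,Zha98}. Lifts of translations were constructed by other means in \cite{FZ26} and, for $F$-split pairs, in \cite{Zha26}. We do not know of an earlier use, for the present problem, of the difference morphism or of the boundedness of the $X_m$.

\section{Notation and standard facts}\label{sec:notation}

A \emph{variety} is an integral separated $k$-scheme of finite type. A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\bQ$-divisor. We write $F$ for the absolute Frobenius morphism. The symbol $X^r$ always means the $r$-fold product over $k$, with projections $\pr_1,\dots,\pr_r$. An \emph{$\bR$-divisor} is a real linear combination of Cartier divisors, and $\equiv$ denotes numerical equivalence.

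\begin{defn}
An affine pair $(U,\Delta)$ is \emph{strongly $F$-regular} if, for each effective Weil divisor $D$, the natural map
\begin{equation}\label{eq:split}
\sO_U\longrightarrow F^e_*\sO_U\big(\lceil(p^e-1)\Delta\rceil+D\big)
\end{equation}
splits for some $e>0$. A general pair is strongly $F$-regular if it has an open cover by such affine pairs.
\end{defn}

We use the following facts. Those quoted from \cite{Laz04} hold in every characteristic.

\begin{itemize}
\item \emph{Testing $F$-regularity on one divisor} \cite[Theorem 3.9]{SS10}. An affine pair $(U,\Delta)$ is strongly $F$-regular if \eqref{eq:split} splits for some $e$ and one effective principal divisor $D$ whose support contains $\operatorname{Supp}\Delta$ and the singular locus of $U$.

\item \emph{Fujita vanishing} \cite[Theorem 1.5]{Kee03}. Let $h:V\to W$ be a morphism of projective $k$-schemes, $L$ an $h$-ample Cartier divisor and $\sF$ a coherent sheaf on $V$. There is a $u_0$ such that $R^ih_*\big(\sF(uL+M)\big)=0$ for all $i>0$, all $u\ge u_0$ and all nef Cartier divisors $M$.

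\item \emph{Castelnuovo--Mumford regularity} \cite[Theorem 1.8.5]{Laz04}. If $H$ is very ample on a projective variety and $H^i(\sF(-iH))=0$ for all $i>0$, then the coherent sheaf $\sF$ is globally generated.

\item \emph{Siu's criterion} \cite[Theorem 2.2.15]{Laz04}. If $P,Q$ are ample $\bQ$-divisors on a projective variety of dimension $n$ and $P^n>nP^{n-1}\cdot Q$, then $P-Q$ is big.

\item \emph{The Hodge index inequalities} \cite[Example 1.6.4]{Laz04}. For ample $\bQ$-divisors $P,Q$ on such a variety, the sequence $P^j\cdot Q^{n-j}$ is log-concave in $j$.

\item \emph{Boundedness and Hilbert schemes} \cite[\S\S2--4]{Gro61}. Subvarieties of a fixed projective space with given dimension and degree have finitely many Hilbert polynomials. For a flat projective family over a noetherian base, the automorphisms of the fibers whose graphs have a given Hilbert polynomial form an open and closed subscheme of the relative automorphism scheme. This subscheme is of finite type over the base.

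\item \emph{The center of an algebraic group} \cite[Theorem 13]{Ros56}. The quotient of a smooth connected algebraic group by its center is affine.
\end{itemize}

We also need a consequence of the universal property of the Albanese morphism $a:X\to A$.
\begin{enumerate}
\item[(Alb)] If $a$ factors as $X\to B\xrightarrow{\beta}A$, where $B$ is an abelian variety and $\beta$ is finite, then $\beta$ is an isomorphism.
\end{enumerate}
Indeed, the universal property provides a section of $\beta$. It is a closed immersion, and $\dim B\le\dim A$, so it is an isomorphism.

\begin{notation}\label{not:main}
Let $(X,\Delta)$ be as in Theorem \ref{thm:main}, and let $a:X\to A$ be an \emph{arbitrary} morphism to an abelian variety. Put
\[
N=-(K_X+\Delta),\qquad n=\dim X,\qquad g=\dim A,
\]
and fix a very ample divisor $H$ on $A$. For $m>0$ prime to $p$, form the Cartesian square
\[
\xymatrix{
X_m\ar[r]^{\pi_m}\ar[d]_{a_m} & X\ar[d]^a\\
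A\ar[r]^{[m]} & A.
}
\]
Then $\pi_m$ is \'etale of degree $m^{2g}$, and $\pi_m^*a^*H\equiv m^2a_m^*H$.
\end{notation}

An $\bR$-divisor $L$ on $X$ is \emph{$a$-ample} if $L+sa^*H$ is ample for $s\gg0$. This is an open condition on the numerical class of $L$. If $L$ is also nef, then $L+sa^*H$ is ample for every $s>0$, by convexity.

If $L$ is $a$-ample and $a$ is not constant, there is a smallest $t\in\bR$ for which $L+ta^*H$ is nef. We call it the \emph{nef threshold} of $L$. At this value, $L+ta^*H$ is not ample.

\begin{lem}\label{lem:SFR}
In the situation of Notation \ref{not:main}, the following hold.
\begin{enumerate}
\item\label{itm:trace} For every Cartier divisor $D\ge0$ there is a power $q=p^e>1$ such that $(q-1)N$ is Cartier, together with a surjection
\[
F^e_*\sO_X\big((q-1)N-D\big)\longrightarrow\sO_X.
\]
\item\label{itm:product} The pair $(X^r,\sum_j\pr_j^*\Delta)$ satisfies the hypotheses of Theorem \ref{thm:main} for every $r\ge1$.
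\end{enumerate}
\end{lem}

\begin{proof}
Iterating a splitting of $\sO_U\to F^e_*\sO_U(E)$, where $E\ge0$, gives a splitting of
\[
\sO_U\to F^{ej}_*\sO_U\big((1+p^e+\dots+p^{e(j-1)})E\big).
\]
Hence, if \eqref{eq:split} splits for $e$, it splits for all multiples of $e$. For finitely many affine charts and divisors we can therefore use a single $e$, and we can take $(p^e-1)N$ to be Cartier.

For \eqref{itm:trace}, apply $\mathcal Hom(-,\sO_X)$ to the locally split map $\sO_X\to F^e_*\sO_X((q-1)\Delta+D)$, and use duality for the finite morphism $F^e$.

For \eqref{itm:product}, the variety $X^r$ is normal, and the log anticanonical divisor of the product pair is $\sum_j\pr_j^*N$. So only strong $F$-regularity needs proof. Take strongly $F$-regular affine charts $U_1,\dots,U_r$ of $(X,\Delta)$. On each $U_j$ choose an effective principal divisor $D_j$ containing the boundary and the singular locus, and split \eqref{eq:split} for all the $D_j$ with a common $e$. As $k$ is perfect, the external tensor product of these splittings splits \eqref{eq:split} on $\prod_jU_j$ for the divisor $\sum_j\pr_j^*D_j$. The one-divisor test now applies.
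\end{proof}

\section{Relatively ample divisors over an abelian variety}\label{sec:positivity}

We work in the situation of Notation \ref{not:main}. After the next lemma, the Frobenius morphism does not appear again.

\begin{lem}\label{lem:very_ample}
Let $L$ be an $a$-ample Cartier divisor, and let $t\ge0$ be a real number such that $L+ta^*H$ is nef. Then there are an integer $u$ and a rational number $v$, with $0<v\le u$, such that
\[
u\pi_m^*L+sa_m^*H
\]
is very ample for all $m$ prime to $p$ and all integers $s>g+1+m^2tv$. If $L$ is effective, one can take $v<u$.
\end{lem}

\begin{proof}
Put $\varepsilon=1$ if $L$ is effective, and $\varepsilon=0$ otherwise. Lemma \ref{lem:SFR}.\eqref{itm:trace} gives $q=p^e$ and an exact sequence
\begin{equation}\label{eq:trace}
0\to\sK\to F^e_*\sO_X\big((q-1)N-\varepsilon L\big)\to\sO_X\to0.
\end{equation}
Choose $u\ge2$ so that $uL$ is $a$-very ample and $u$ is at least the bound in Fujita vanishing for $a$, $L$ and the two sheaves $\sK$ and $\sO_X$. For $j\ge0$ define
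\[
v=u-\frac{\varepsilon}{q-1},\qquad
u_j=q^jv+\frac{\varepsilon}{q-1},\qquad
L_j=u_jL+(q^j-1)N,
\]
and put $\sE_j=a_*\sO_X(L_j)$. We have $u_0=u$ and $u_{j+1}=qu_j-\varepsilon$, so the $u_j$ are integers increasing to infinity. Since $N$ is nef, the choice of $u$ gives
\begin{equation}\label{eq:relative}
R^ia_*\big(\sK(L_j)\big)=R^ia_*\sO_X(L_j)=0\qquad(i>0,\ j\ge0).
\end{equation}

\begin{step}
\emph{Goal: the sheaf $[m]^*\sE_0$ is a quotient of $F^{ej}_*[m]^*\sE_j$ for every $j$.}

Note that $L_{j+1}=qL_j+(q-1)N-\varepsilon L$. Twist \eqref{eq:trace} by $L_j$ and push it forward to $A$. By \eqref{eq:relative} we get a surjection $F^e_*\sE_{j+1}\to\sE_j$. Composing these gives a surjection $F^{ej}_*\sE_j\to\sE_0$. Finally, $[m]^*$ commutes with $F_*$ because $[m]$ is \'etale.
\end{step}

\begin{step}
\emph{Goal: for $m$ and $s$ as in the statement, $[m]^*\sE_0\otimes\sO_A((s-1)H)$ is globally generated.}

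Fix $m$ and $s$. By the first step and Castelnuovo--Mumford regularity, it suffices to show that
\[
H^i\Big(A,\ \big(F^{ej}_*[m]^*\sE_j\big)\otimes\sO_A\big((s-1-i)H\big)\Big)=0
\]
for $1\le i\le g$ and $j\gg0$. By the projection formula, flat base change and \eqref{eq:relative}, this group is
\begin{equation}\label{eq:group}
H^i\Big(X_m,\ \sO_{X_m}\big(\pi_m^*L_j+q^j(s-1-i)a_m^*H\big)\Big).
\end{equation}
The divisor in \eqref{eq:group} is numerically equivalent to
\[
(q^j-1)\pi_m^*N+u_j\,\pi_m^*(L+ta^*H)+w_j\,a_m^*H,
\]
where
\[
w_j=q^j\big(s-1-i-m^2tv\big)-\frac{m^2t\varepsilon}{q-1}.
\]
By the assumption on $s$, the $w_j$ tend to infinity, as do the $u_j$. The three divisors $\pi_m^*N$, $\pi_m^*(L+ta^*H)$ and $a_m^*H$ are nef. The sum of the last two is ample, being numerically the pullback of $L+(t+m^{-2})a^*H$. So the divisor in \eqref{eq:group}, minus any fixed ample divisor, is nef for $j\gg0$. Fujita vanishing on the fixed scheme $X_m$ shows that \eqref{eq:group} is zero for $j\gg0$.
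\end{step}

\begin{step}
\emph{Goal: very ampleness.}

As $uL$ is $a$-very ample, the second step gives closed immersions over $A$
\[
X_m\hookrightarrow\bP_A\big([m]^*\sE_0\otimes\sO_A((s-1)H)\big)\hookrightarrow\bP^R\times A
\]
for some $R$. The very ample sheaf $\sO(1)\boxtimes\sO_A(H)$ restricts to $\sO_{X_m}(u\pi_m^*L+sa_m^*H)$.
\end{step}
\end{proof}

\begin{prop}\label{prop:ample}
If $M$ is a nef and $a$-ample $\bR$-divisor on $X$ with $M^n>0$, then $M$ is ample.
\end{prop}

\begin{proof}
We first show that an effective $a$-ample Cartier divisor $L$ is nef. Let $t\ge0$ be minimal such that $L+ta^*H$ is nef, and take $0<v<u$ as in Lemma \ref{lem:very_ample}. With $s=\lfloor m^2tv\rfloor+g+2$, the lemma shows that $uL+(s/m^2)a^*H$ is nef, since its pullback to $X_m$ is ample. Letting $m\to\infty$, we find that $L+(tv/u)a^*H$ is nef. Hence $t\le tv/u$, and so $t=0$.

Now choose an ample $\bQ$-divisor $Q$ so small that
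\[
(M+Q)^n>n(M+Q)^{n-1}\cdot Q.
\]
Let $M'$ be a $\bQ$-Cartier divisor whose class is close enough to that of $M$. Then $M'$ is $a$-ample, $M'+Q$ is ample, and the same inequality holds for $M'$. By Siu's criterion, a positive multiple of $M'$ is linearly equivalent to an effective Cartier divisor. So $M'$ is nef by the first paragraph. Thus $M$ lies in the interior of the nef cone, which is the ample cone.
\end{proof}

\section{The difference morphism}\label{sec:difference}

We keep Notation \ref{not:main}. For $r\ge1$ consider
\[
\delta_r:A^r\to A^{r-1},\qquad(y_1,\dots,y_r)\mapsto(y_2-y_1,\dots,y_r-y_1).
\]
Its fibers are the translates of the diagonal $A\subseteq A^r$. Let $\Theta_r$ be the pullback under $\delta_r$ of an ample divisor on $A^{r-1}$; for $r=1$ this means $\Theta_1=0$.

\begin{lem}\label{lem:diagonal}
Let $L$ be an $\bR$-divisor on $X$ that is nef and $a$-ample, but not ample. Let $0\le j\le n$, and let $\zeta=a_*(L^{n-j})$, a real $j$-cycle class on $A$. Then for every $r\ge1$,
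\[
\Theta_r^{\,rj}\cdot(\underbrace{\zeta\times\dots\times\zeta}_{r})=0.
\]
\end{lem}

\begin{proof}
Write $a^r:X^r\to A^r$ for the product morphism, and put
\[
M=\pr_1^*L+\dots+\pr_r^*L+(a^r)^*\Theta_r.
\]
This divisor is nef and $a^r$-ample. It is not ample, because its restriction to the diagonal $X\subseteq X^r$ is numerically $rL$. By Lemma \ref{lem:SFR}.\eqref{itm:product} we may apply Proposition \ref{prop:ample} to $a^r$, and we obtain $M^{rn}=0$.

All summands of $M$ are nef, so every term in the expansion of $M^{rn}$ vanishes. In particular,
\[
(\pr_1^*L)^{n-j}\cdots(\pr_r^*L)^{n-j}\cdot\big((a^r)^*\Theta_r\big)^{rj}=0.
\]
The projection formula turns this into the assertion.
\end{proof}

We apply the lemma twice, first with $j=\dim a(X)$ and then with $j=g-1$.

\begin{prop}\label{prop:image}
The image $a(X)$ is a translate of an abelian subvariety of $A$. In particular, the Albanese morphism of $X$ is surjective.
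\end{prop}

\begin{proof}
Put $Z=a(X)$, and let $S=\{y\in A\mid Z+y=Z\}$, a closed subgroup which we give the reduced structure. It suffices to show that the image of $Z$ in $A/S$ is a point, for then $Z$ is a coset of $S$, and $S$ is irreducible. This image is preserved by no non-zero translation. So, after replacing $A$ by $A/S$, we may assume that $S=0$, and we must show that $j=\dim Z$ is zero.

Suppose that $j>0$. Let $B$ be ample on $X$, let $t$ be its nef threshold, and put $L=B+ta^*H$. Then $a_*(L^{n-j})=b[Z]$, where $b>0$ is the degree of $B$ on the generic fiber of $X\to Z$. Lemma \ref{lem:diagonal} gives
\begin{equation}\label{eq:Z}
\Theta_r^{\,rj}\cdot Z^r=0\qquad\text{for all }r\ge1.
\end{equation}

On the other hand, $\bigcap_{z\in Z(k)}(Z-z)=S=\{0\}$ as sets. By noetherianity there are points $z_1,\dots,z_r\in Z(k)$ with $\bigcap_i(Z-z_i)=\{0\}$. The fiber of $\delta_r|_{Z^r}$ through $(z_1,\dots,z_r)$ consists of the points $(z_1+y,\dots,z_r+y)$ with $y\in\bigcap_i(Z-z_i)$, so it is a single point. Hence $\delta_r|_{Z^r}$ is generically finite onto its image, which contradicts \eqref{eq:Z}.

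The last assertion follows from (Alb), applied to the inclusion of the image.
\end{proof}

\begin{prop}\label{prop:L}
Assume that $a$ is surjective and $g\ge1$, and put $d=n-g$. Then there is a nef and $a$-ample Cartier divisor $L$ on $X$ such that
\[
L^{d+j}\cdot(a^*H)^{g-j}=0\qquad\text{for }1\le j\le g.
\]
\end{prop}

\begin{proof}
Let $B$ be an ample Cartier divisor on $X$. Then $a_*(B^d)=b[A]$ for an integer $b>0$. As $A$ is smooth, $a_*(B^{d+1})$ is the class of a Cartier divisor $D$ on $A$. Put
\[
c=(d+1)b,\qquad L=cB-a^*D.
\]
The divisor $L$ is $a$-ample. For $i<d$ we have $a_*(B^i)=0$ for dimension reasons. So the projection formula gives, for every $t\in\bR$,
\begin{equation}\label{eq:push}
a_*\big((L+ta^*H)^{d+1}\big)=c^{d+1}D+(d+1)c^db\,(tH-D)=c^{d+1}tH.
\end{equation}

Let $t$ be the nef threshold of $L$. We apply Lemma \ref{lem:diagonal} to $L+ta^*H$, with $j=g-1$ and $r=g$. By \eqref{eq:push}, it says that
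\[
(c^{d+1}t)^g\;\Theta_g^{\,g(g-1)}\cdot\pr_1^*H\cdots\pr_g^*H=0.
\]
The target of $\delta_g$ has dimension $g(g-1)$. Hence $\Theta_g^{\,g(g-1)}$ is numerically a positive multiple of a fiber of $\delta_g$, that is, of the diagonal. The last equation therefore gives $t^gH^g=0$. So $t=0$, and $L$ is nef.

Put $s_j=L^{d+j}\cdot(a^*H)^{g-j}$. Then $s_0=c^db\,H^g>0$, while $s_1=0$ by \eqref{eq:push}. If $L$ and $a^*H$ are replaced by ample $\bQ$-divisors, log-concavity gives
\[
0\le s_0^{\,j-1}s_j\le s_1^{\,j}\qquad(1\le j\le g).
\]
By continuity, these inequalities also hold for the nef divisors $L$ and $a^*H$ themselves. Thus $s_j=0$ for $1\le j\le g$.
\end{proof}

\section{The main technical theorem}\label{sec:technical}

\begin{thm}\label{thm:action}
Let $(X,\Delta)$ be as in Theorem \ref{thm:main}, and let $a:X\to A$ be the Albanese morphism. Then there are a smooth connected commutative algebraic group $C$ acting on $X$ and a surjective homomorphism $\tau:C\to A$ such that
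\[
a(\sigma x)=a(x)+\tau(\sigma)\qquad\text{for all }\sigma\in C,\ x\in X.
\]
\end{thm}

\begin{proof}
We may assume that $g\ge1$. In this proof, $m$ denotes a prime different from $p$. The cover $\pi_m$ is a torsor under
\[
\Gamma_m=A[m]\cong(\bZ/m\bZ)^{2g}.
\]
The deck transformation $\sigma_y$ attached to $y\in\Gamma_m$ satisfies $a_m(\sigma_yx)=a_m(x)+y$.

\begin{step}
\emph{Goal: $X_m$ is a variety.}

Since $X_m$ is normal, we only need to see that it is connected. Let $X'$ be a connected component, with stabilizer $\Gamma'\subseteq\Gamma_m$. Then $X=X'/\Gamma'$. So $a$ factors through the isogeny $A/\Gamma'\to A$ induced by $[m]$. By (Alb) we get $\Gamma'=\Gamma_m$, and hence $X'=X_m$.
\end{step}

\begin{step}
\emph{Goal: all the $X_m$ are fibers of one flat projective family.}

By Proposition \ref{prop:image}, $a$ is surjective. Take $d$ and $L$ as in Proposition \ref{prop:L}. Lemma \ref{lem:very_ample} with $t=0$ gives an integer $u$, independent of $m$, such that
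\[
M_m=u\pi_m^*L+(g+2)a_m^*H
\]
is very ample. Its degree is
\[
M_m^n=m^{2g}\Big(uL+\frac{g+2}{m^2}a^*H\Big)^n
=\binom ng u^d(g+2)^g\,L^d\cdot(a^*H)^g.
\]
Indeed, the terms with more than $g$ factors $a^*H$ vanish because $\dim A=g$, and those with fewer vanish by Proposition \ref{prop:L}. So this degree is a number $\nu$ independent of $m$.

A projective variety of dimension $n$ and degree $\nu$ spans a linear space of dimension at most $R=n+\nu-1$. Hence $M_m$ embeds $X_m$ in the fixed space $\bP^R$, and only finitely many Hilbert polynomials occur. Let $T$ be the disjoint union of the corresponding Hilbert schemes. It is of finite type over $k$, and each $X_m$ is a closed fiber of the universal family $\mathcal X\to T$.
\end{step}

\begin{step}
\emph{Goal: $\Gamma_m\subseteq\Aut^0(X_m)$ for all large $m$.}

Let $I\subseteq\Aut_T(\mathcal X)$ be the open and closed subscheme defined as follows. An automorphism of a fiber with Hilbert polynomial $P(z)$ belongs to $I$ if its graph has Hilbert polynomial $P(2z)$ with respect to $\sO(1,1)$. Then $I$ is of finite type over $T$. Consequently, the number of connected components of a closed fiber of $I\to T$ is bounded by some constant $c$.

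For $y\in\Gamma_m$, let $t_y$ be the translation of $A$ by $y$. The divisor
\[
\sigma_y^*M_m=u\pi_m^*L+(g+2)a_m^*t_y^*H
\]
is algebraically equivalent to $M_m$. So the graph of $\sigma_y$ has Hilbert polynomial
\[
\chi\big(X_m,\,z(M_m+\sigma_y^*M_m)\big)=\chi(X_m,\,2zM_m),
\]
and $\sigma_y$ belongs to $I$. Thus the image of $\Gamma_m$ in $\Aut(X_m)/\Aut^0(X_m)$ has at most $c$ elements. Its order is a power of the prime $m$, so it is trivial once $m>c$.
\end{step}

\begin{step}
\emph{Goal: construction of $C$ and $\tau$.}

Fix a prime $m>c$, and let $G=\Aut^0(X_m)_{\mathrm{red}}$. This is a smooth connected algebraic group containing $\Gamma_m$. The morphism
\[
G\times X_m\to A,\qquad(\sigma,x)\mapsto a_m(\sigma x)-a_m(x)
\]
contracts $\{1\}\times X_m$. By the rigidity lemma \cite[\S4]{Mum70}, it factors through a morphism $\rho:G\to A$. The resulting formula
\[
a_m(\sigma x)=a_m(x)+\rho(\sigma)
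\]
shows that $\rho$ is a homomorphism and that $\rho(\sigma_y)=y$. So $\rho(G)$ is an abelian subvariety of $A$ with $m^{2g}$ points killed by $m$. It must have dimension $g$, and therefore $\rho(G)=A$.

Let $C$ be the reduced identity component of the center of $G$. The group $G/C$ is affine, being finite over the quotient of $G$ by its center. It surjects onto the abelian variety $A/\rho(C)$, which is therefore trivial. Hence $\rho(C)=A$.

Since $\Gamma_m\subseteq G$, the actions of $C$ and $\Gamma_m$ on $X_m$ commute. So the action of $C$ descends to $X=X_m/\Gamma_m$. As $a\circ\pi_m=[m]\circ a_m$, the theorem holds with $\tau=[m]\circ\rho|_C$.
\end{step}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Point \eqref{itm:surj} is Proposition \ref{prop:image}. For the other two points, take $C$ and $\tau$ as in Theorem \ref{thm:action}.

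We prove \eqref{itm:flat}. By generic flatness, $a$ is flat over a dense open set $V\subseteq A$. By equivariance, it is flat over $V+\tau(\sigma)$ for every $\sigma\in C(k)$. These open sets cover $A$, so $a$ is flat. All its fibers then have dimension $n-g$. For a prime divisor $E$ on $X$ this gives
\[
\dim f(E)=\dim a(E)\ge(n-1)-(n-g)=g-1.
\]

We prove \eqref{itm:fib}. The automorphism $(\sigma,x)\mapsto(\sigma,\sigma x)$ of $C\times X$ covers an automorphism of $C\times A$. By flat base change, the Stein factorization of $C\times X\to C\times A$ passes through $C\times Y$. Hence $C$ acts on $Y$, and $\gamma$ is equivariant.

Every orbit in $Y$ maps onto $A$. It therefore has dimension $g=\dim Y$ and is open. Since $Y$ is irreducible, there is only one orbit. So $Y\cong C/C_y$, where $C_y$ is the scheme-theoretic stabilizer of a closed point $y$. As $C$ is commutative, this quotient is an algebraic group. Being a projective variety, $Y$ is then an abelian variety, and (Alb) shows that $\gamma$ is an isomorphism.
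\end{proof}

Smooth varieties are strongly $F$-regular, so Theorem \ref{thm:smooth} is the special case of point \eqref{itm:surj} in which $X$ is smooth and $\Delta=0$.

\end{document}
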